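\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\rO}{{\rm O}}

\begin{document}

\title[]{Bi-orthogonal systems on the unit circle, arbitrary semi-classical weights and the integrability of the discrete Garnier equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Witte showed that the bi-orthogonal polynomials of a regular semi-classical weight on the unit circle are governed by a system of $2N$ recurrences, the discrete Garnier equations. We extend these equations to every semi-classical weight and show that their general solution comes from the wider Laguerre--Hahn class of weights. We then prove, for all $N$, that they pass the three tests of integrability which he left open. Their singularities are confined. The degrees of the iterates grow at most quadratically, and we compute them exactly when the origin and infinity are regular singular points. Finally every solution, without a genericity assumption, extends to a meromorphic solution of order at most two in the whole plane of the discrete variable.
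\end{abstract}

\maketitle

\section{Bi-orthogonal Systems and the Schur Algorithm}

Let $w(z)=\sum_{k\in\Z}w_kz^k$ be a formal complex weight on the unit circle, normalised by $w_0=1$, with Toeplitz determinants
\[
  I_n=\det[w_{i-j}]_{i,j=0,\dots,n-1},\qquad I_0=1 .
\]
When no $I_n$ vanishes the weight has a system of bi-orthogonal polynomials \cite{Ba}. The constant terms of the two monic polynomials of degree $n$ are
\begin{equation}\label{rcoef}
  r_n=\frac{(-1)^n}{I_n}\det[w_{i-j-1}]_{i,j=0,\dots,n-1},\qquad
  \bar r_n=\frac{(-1)^n}{I_n}\det[w_{i-j+1}]_{i,j=0,\dots,n-1},
\end{equation}
where the bar does not denote conjugation. The weight is \emph{semi-classical} if, as formal series,
\begin{equation}\label{pearson}
  zP(z)w'(z)=2V(z)w(z)
\end{equation}
for polynomials $P\neq0$ and $V$ of degree at most $N+1$. In the \emph{regular} case $zP$ has $N+2$ distinct zeros. For such weights Witte \cite[Proposition 4.3]{Wi}, building on \cite{Ma95,FW06}, characterised the bi-orthogonal system by $2N$ coupled first order recurrences in $n$. These are the discrete Garnier equations, and for $N=1$ they reduce to the discrete fifth Painlev\'e equation. He left open whether they satisfy the criteria of singularity confinement \cite{GRP}, of vanishing algebraic entropy \cite{BV}, and of Ablowitz, Halburd and Herbst \cite{AHH}. The last asks for sufficiently many solutions which are meromorphic functions of $n\in\C$ of finite order.

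In Proposition \ref{general} we remove the assumption of regularity. We also show that bi-orthogonal systems give the full $2N$-parameter solution of the equations, whereas the weights of \cite{Wi} give an $N$-parameter family. Confinement is proved in Proposition \ref{confine}. Our main results are the exact degrees of the iterates, in Proposition \ref{degrees}, and the extension of every solution to a meromorphic solution of order at most two, in Proposition \ref{order}.

Recurrences for particular degenerate weights were found by Adler and van Moerbeke \cite{AvM} and by Forrester and Witte \cite{FW03}, and confinement for a class of these was proved in \cite{AvMV}. The Riccati method of Section 2 is due to Laguerre and Magnus \cite{Ma84}. Its connection with isomonodromy on the real line is studied in \cite{RW}, and determinant formulae for Schlesinger transformations are obtained from Pad\'e approximation in \cite{Mano,IMT}. The geometric reason to expect confinement, that Schlesinger transformations are isomorphisms of moduli spaces of connections, is also known \cite{IIS,Ra}. For $N=1$ confinement and the quadratic bound on the degrees follow from the work of Sakai \cite{Sa} and Takenawa \cite{Ta01}. For $N=2$ and generic parameters Takenawa \cite{Ta24} lifted the symmetries of the Garnier system to pseudo-isomorphisms and found their action on the Picard group, which governs the degrees. We know of no earlier formula for general $N$.

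Less is known about the third criterion. Halburd and Korhonen \cite{HK} showed that one admissible solution of finite order singles out the difference Painlev\'e equations, together with linear and Riccati cases, from a large class. They pointed out that the existence of such solutions was open for the non-autonomous equations. Meromorphic solutions of some of these equations were constructed by Shimomura \cite{Sh}. As far as we know, the existence of finite order solutions with arbitrary initial values is new even for $N=1$.

From the general theory we need only the Schur algorithm. Put
\begin{equation}\label{y0}
  y_0=1+\frac1f,\qquad f=\sum_{k\geq1}w_kz^k\ \text{ at }z=0,\qquad f=-\sum_{k\geq0}w_{-k}z^{-k}\ \text{ at }z=\infty .
\end{equation}
Thus $y_0$ stands for a pair of formal series, $1/y_0\in z\C[[z]]$ and $y_0\in z^{-1}\C[[z^{-1}]]$, and every such pair comes from exactly one weight. At the origin, equations for $y$ are read as equations for $1/y$.

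\begin{lemma}[\cite{Ba}, {\cite[Section 1]{Wi}}]\label{schur}
Suppose that $I_1,\dots,I_{n+1}\neq0$ and let $y_{j+1}=(zy_j+r_{j+1})/(\bar r_{j+1}zy_j+1)$. Then
\[
  \frac1{y_n}=-\bar r_{n+1}z+\rO(z^2)\ \text{ at }0,\qquad
  y_n=-\frac{r_{n+1}}z+\rO(z^{-2})\ \text{ at }\infty,\qquad
  \frac{I_{n+2}I_n}{I_{n+1}^2}=1-r_{n+1}\bar r_{n+1}.
\]
\end{lemma}

In the notation of \cite{Wi}, $y_n$ is the ratio $-\epsilon_n/\epsilon^*_n$ of the associated functions.

\section{The discrete Garnier Equations for Arbitrary Semi-classical Weights}

Fix $N\geq1$ and put $d=N+1$. We write $\Pi_k$ for the polynomials of degree at most $k$ and treat them as binary forms. Thus $u(\infty)$ denotes the coefficient of $z^k$ in $u\in\Pi_k$, and $\infty$ counts as a root of $u$ when this coefficient vanishes. Let $P,V\in\Pi_d$ with $P\neq0$, and for $n\in\C$ put
\[
  \alpha_n=nP(0)-2V(0),\qquad \beta_n=nP(\infty)+2V(\infty).
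\]
The sign $\equiv$ denotes congruence modulo $zP\,\Pi_{N-1}$. In particular
\begin{equation}\label{rule}
  Pu\equiv P\,[u(0)+u(\infty)z^d],\qquad u\in\Pi_d .
\end{equation}

The unknowns are polynomials $\theta_n\in\Pi_N$ and $\Omega_n\in\Pi_d$ with
\begin{equation}\label{ends}
  \theta_n(\infty)=\beta_{n+1},\qquad \Omega_n(0)=V(0)-nP(0),\qquad \Omega_n(\infty)=V(\infty)+P(\infty),
\end{equation}
which leaves $2N$ free coefficients. We call
\begin{align}
  \Omega_n+\Omega_{n-1}+(n-1)P&=(z+s_n)\theta_n, \label{dG:a}\\
  \Omega_n^2-V^2-(n\alpha_n+\beta_1z^d)P&\equiv\gamma_nz\theta_n\theta_{n+1} \label{dG:b}
\end{align}
the \emph{discrete Garnier equations}. Here $s_n,\gamma_n$ are scalars and $n$ runs through $\nu+\Z_{\geq0}$ for some $\nu\in\C$, with $n\neq\nu$ in \eqref{dG:a}. By \eqref{ends} the left side of \eqref{dG:b} has the form $zF_n(\Omega_n)$ with $F_n(\Omega_n)\in\Pi_{2N}$.

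Except in Lemma \ref{step} and Proposition \ref{general}(a) we assume throughout that
\begin{enumerate}
\item[(i)] $\alpha_n\beta_n\neq0$ for $n=\nu+1,\nu+2,\dots$;
\item[(ii)] $V$ does not vanish at a multiple root of $P$.
\end{enumerate}
If $P$ and $V$ are coprime then (ii) holds, and (i) holds once finitely many initial steps are discarded.

The value of \eqref{dG:a} at $z=0$ gives $s_n\theta_n(0)=-\alpha_n$. If $\theta$ is coprime to $P$ then $\Pi_{2N}=\theta\,\Pi_N\oplus P\,\Pi_{N-1}$, so \eqref{dG:b} determines $\gamma_n\theta_{n+1}$. Since $F_n(\Omega)$ is coprime to $P$ for generic $\Omega$, the equations define a birational map $(\theta_n,\Omega_n)\mapsto(\theta_{n+1},\Omega_{n+1})$. By a \emph{solution} we mean a sequence along which every step is defined, that is, $\gamma_n\theta_n(0)\neq0$ and $\theta_n$ is coprime to $P$ for all $n$. All initial values outside countably many hypersurfaces give solutions.

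To relate the equations to weights, put
\[
  \Delta_n=V^2+\tfrac14n^2P^2+nP\,[V(\infty)z^d-V(0)],
\]
and let $\cZ_n$ be the set of $(a,b,c)\in\Pi_d\times\Pi_N\times\Pi_N$ with
\[
  a(0)=\tfrac12\alpha_n,\qquad a(\infty)=\tfrac12\beta_n,\qquad a^2+zbc\equiv\Delta_n .
\]
To such a triple we attach a linear system, and the Riccati equation for the ratio of the two components of its solutions:
\begin{equation}\label{system}
  zP\psi'=A\psi,\quad A=\begin{pmatrix}a&b\\ zc&-a\end{pmatrix};\qquad\qquad zPy'=b+2ay-zcy^2 .
\end{equation}

\begin{lemma}\label{step}
Let $(a,b,c)\in\cZ_n$, and let $r,\bar r$ satisfy
\begin{equation}\label{rr}
  b(\infty)=\beta_{n+1}r,\qquad c(0)=-\alpha_{n+1}\bar r
\end{equation}
and $h:=1-r\bar r\neq0$. The substitution $\tilde y=(zy+r)/(\bar rzy+1)$ carries the Riccati equation to that of a triple $(\tilde a,\tilde b,\tilde c)\in\cZ_{n+1}$. Along a sequence of such steps in which $r$ never vanishes, the polynomials
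\begin{equation}\label{spectral}
  \theta_n=b/r,\qquad \Omega_n=z\theta_n-a-\tfrac12nP
\end{equation}
satisfy \eqref{ends}--\eqref{dG:b} with $s_{n+1}=\tilde r/r$ and $\gamma_n=h\tilde r/r$, where $\tilde r$ is the next value of $r$.
\end{lemma}

\begin{proof}
With $E=a+\frac12P$ the substitution gives
\[
  h\tilde a=(1+r\bar r)E-\bar rzb+rc,\qquad
  h\tilde b=B:=zb-2rE-r^2c,\qquad
  hz\tilde c=c+2\bar rE-\bar r^2zb .
\]
By \eqref{rr} these have the required degrees and end coefficients. The discriminant is invariant, so
\[
  \tilde a^2+z\tilde b\tilde c=E^2+zbc\equiv\Delta_n+aP+\tfrac14P^2\equiv\Delta_{n+1}
\]
by \eqref{rule}. The conditions \eqref{ends} are immediate. The polynomial $\Xi=zb/r-E=\Omega_n+\frac12(n-1)P$ satisfies
\begin{equation}\label{Xi}
  \Xi=\tilde a+\tilde b/r,\qquad \Xi^2-(E^2+zbc)=zbB/r^2 .
\end{equation}
The first identity is \eqref{dG:a} at $n+1$. The second is \eqref{dG:b}, because $\Xi^2-\Delta_{n+1}\equiv zF_n(\Omega_n)$ by \eqref{rule}.
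\end{proof}

We call $w$ a \emph{Laguerre--Hahn weight of index $\nu$} if both series $y_0$ satisfy the Riccati equation of one triple in $\cZ_\nu$.

\begin{proposition}\label{general}
{\rm(a)} Let $P\neq0$ and $V$ be arbitrary. Every weight satisfying \eqref{pearson} is a Laguerre--Hahn weight of index $0$. For a Laguerre--Hahn weight of index $\nu$ with all $I_k,r_k\neq0$, the series $y_k$ satisfy the Riccati equation of a triple in $\cZ_{\nu+k}$, and the polynomials \eqref{spectral} satisfy the discrete Garnier equations with
\begin{equation}\label{sgamma}
  s_{\nu+k+1}=\frac{r_{k+2}}{r_{k+1}},\qquad \gamma_{\nu+k}=\frac{I_{k+2}I_k}{I_{k+1}^2}\,s_{\nu+k+1},\qquad k\geq0 .
\end{equation}

{\rm(b)} Under condition {\rm(i)}, every solution of the discrete Garnier equations arises in this way.
\end{proposition}

\begin{proof}
(a) The weight is the difference of the two series $f$ in \eqref{y0}. By \eqref{pearson} the expression $U=zPf'-2Vf$ is the same for both. Hence $U\in\Pi_d$, with $U(0)=0$ and $U(\infty)=2V(\infty)$. It follows that $y_0$ satisfies the Riccati equation of $(a,b,c)=(U-V,\,2V-U,\,U/z)$. This triple lies in $\cZ_0$, since $a^2+zbc=V^2$.

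If $y_k$ satisfies the Riccati equation of a triple in $\cZ_{\nu+k}$, then the leading terms in Lemma \ref{schur} give \eqref{rr} with $r=r_{k+1}$ and $\bar r=\bar r_{k+1}$. The rest follows from Lemma \ref{step} by induction.

(b) Put $b=\theta_\nu$ and $a=z\theta_\nu-\Omega_\nu-\frac12\nu P$. As $b$ is coprime to $P$, there is a unique $c$ with $(a,b,c)\in\cZ_\nu$. Suppose that a triple in $\cZ_n$ represents $(\theta_n,\Omega_n)$ through \eqref{rr} and \eqref{spectral}. The second identity in \eqref{Xi} does not require $h\neq0$, and comparing it with \eqref{dG:b} gives $B=r\gamma_n\theta_{n+1}$. Hence $-r\alpha_{n+1}h=B(0)\neq0$. So Lemma \ref{step} applies, and the new triple represents $(\theta_{n+1},\Omega_{n+1})$.

The Riccati equation of a triple in $\cZ_n$ has unique formal solutions $1/y\in z\C[[z]]$ and $y\in z^{-1}\C[[z^{-1}]]$, because their $j$-th coefficients are found by dividing by $\alpha_{n+j}$ and $\beta_{n+j}$. They begin with $-\bar rz$ and $-r/z$, so the substitution carries them to the corresponding solutions at $n+1$. Define $w$ by \eqref{y0} from these series at $n=\nu$. By Lemma \ref{schur} and induction, its coefficients $r_k,\bar r_k$ are the successive values of $r,\bar r$, and no $I_k$ vanishes.
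\end{proof}

\begin{remark}\label{compare}
For $\nu=0$ and $P=(z-1)\prod_{j=1}^N(z-t_j)$, our $\Omega_n$ and $\theta_n$ are the spectral coefficients $\Omega_n$ and $\kappa_{n+1}\Theta_n/\kappa_n$ of \cite{Wi}. The variables used there are $t_jf^j_n=\theta_n(t_j)/\theta_n(1)$ and affine co-ordinates $\omega^j_n$ of $\Omega_n$. Dividing the values of \eqref{dG:b} at $t_j$ and at $1$ gives the first half of \cite[Proposition 4.3]{Wi}, and the coefficients of \eqref{dG:a} give the second half. At the other extreme, the weight $e^{t(z+1/z)}$ has $P=z$ and $2V=t(z^2-1)$. Then \eqref{dG:b} gives the discrete second Painlev\'e equation $t(1-r_n^2)(r_{n+1}+r_{n-1})+nr_n=0$.
\end{remark}

\section{Singularity Confinement and Algebraic Entropy}

If $N=1$ we assume in this section that $F_n(\Omega)$ is never a constant multiple of $P$, which is true for generic $(P,V,\nu)$. For $N\geq2$ nothing beyond (i) and (ii) is needed.

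It is convenient to absorb $\gamma_n$ and to work with unnormalised multiples $\vt_n$ of $\theta_n$. Let $\cY_n$ be the space of triples $(\vt,\Omega,\vt')$ such that $\vt,\vt'\in\Pi_N$ are not both zero, $\Omega$ has the end coefficients \eqref{ends}, and
\[
  F_n(\Omega)-\vt\vt'\in P\,\Pi_{N-1},
\]
taken modulo the scaling $(\vt,\vt')\mapsto(k\vt,\vt'/k)$. Each of its components has dimension at least $2N$. The open set $\cU$ on which $\vt$ is coprime to $P$ has co-ordinates $([\vt],\Omega)\in\PP^N\times\C^N$. Likewise the open set $\cU'$ on which $\vt'$ is coprime to $P$ has co-ordinates $([\vt'],\Omega)$. These are the variables $(\theta_n,\Omega_n)$ and $(\theta_{n+1},\Omega_n)$.

\begin{lemma}\label{charts}
The complement of $\cU\cup\cU'$ in $\cY_n$, and the set on which $\vt$ or $\vt'$ is zero, have dimension at most $2N-2$. If an end coefficient of $\vt'$ vanishes on an irreducible hypersurface of $\cY_n$, then it vanishes to first order and no other coefficient of $\vt'$ vanishes identically there. The same holds for $\vt$.
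\end{lemma}

\begin{proof}
Write $\Omega=\Omega(0)+z\xi+\Omega(\infty)z^d$ with $\xi\in\Pi_{N-1}$, and let $F=F_n(\Omega)$. At a root $t\in\PP^1$ of $P$, the condition $F(t)=0$ allows at most two values of $\xi(t)$. If $t$ is a multiple root then $V(t)\neq0$, so a double zero of $F$ at $t$ also fixes the derivative of $\xi$ there. For $N\geq2$ any two such conditions are independent. Hence the set of $\Omega$ with $\deg\gcd(F,P)\geq2$ has dimension at most $N-2$. For $N=1$ it is empty by assumption.

Taking jets at the roots of $P$ identifies both $\Pi_N$ and $\Pi_{2N}/P\,\Pi_{N-1}$ with the algebra $\prod_t\C[\zeta]/(\zeta^{m_t})$, where $m_t$ is the multiplicity of $t$. In one factor, the solutions of $\vt\vt'=F$ with $\vt$ of order $i$ have dimension at most $(m_t-i)+i$. So the fibres of $\cY_n$ over $\Omega$ have dimension at most $N$. If neither $\vt$ nor $\vt'$ is a unit, then either $\deg\gcd(F,P)\geq2$ or both vanish at one simple root. These cases have dimension at most $(N-2)+N$ and $(N-1)+(N-1)$, and the first includes the points where $\vt$ or $\vt'$ is zero.

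Now let $\vt'(0)$ vanish on an irreducible hypersurface $\Sigma$. If $\Sigma$ meets $\cU'$ it is a co-ordinate hyperplane there. Otherwise it is a component of $F(t)=0$ in $\cU$, for some root $t$. Then $\vt$ is arbitrary on $\Sigma$, so $\vt'=F/\vt$ is a generic form vanishing at $t$. This forces $t=0$, and $\vt(0)\vt'(0)=F(0)=2V(0)\xi(0)+{\rm const}$ vanishes to first order. The other three end coefficients are treated in the same way.
\end{proof}

Thus $\cY_n$ is irreducible, and each of its hypersurfaces is visible in one of the two systems of variables. Put
\[
  X_n=\Omega_n+\tfrac14(2n-1)P,\qquad \ell_n(z)=\frac{\beta_{n+1}}{\vt_n(\infty)}\,z-\frac{\alpha_n}{\vt_n(0)} .
\]
The step from $(\vt_{n-1},\Omega_{n-1},\vt_n)\in\cY_{n-1}$ to $(\vt_n,\Omega_n,\vt_{n+1})\in\cY_n$ is then
\begin{equation}\label{poly}
  X_n+X_{n-1}=\ell_n\vt_n,\qquad z(\vt_{n+1}-\vt_{n-1})=\ell_n\,(X_n-X_{n-1})+\tfrac12\ell_n(-z)P .
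\end{equation}
Indeed the first equation is \eqref{dG:a}. Together with \eqref{rule} it gives
\[
  zF_n(\Omega_n)-zF_{n-1}(\Omega_{n-1})\equiv\ell_n\vt_n(\Omega_n-\Omega_{n-1})-\alpha_nP
  \equiv\vt_n\bigl[\ell_n(\Omega_n-\Omega_{n-1})+\ell_n(0)P\bigr].
\]
The bracket lies in $z\Pi_N$ and is the right side of the second equation.

The equations \eqref{poly} can be solved in either direction whenever $\vt_n(0)\vt_n(\infty)\neq0$. In particular no information is lost when $\theta_n$ acquires a root $t\neq0,\infty$ of $P$, although \eqref{dG:b} is singular there. The remaining singularities disappear after one more step.

\begin{proposition}\label{confine}
Let $\Sigma$ be an irreducible hypersurface of $\cY_{n-1}$. If $\vt_n(0)\vt_n(\infty)$ does not vanish identically on $\Sigma$, the map to $\cY_n$ is a local isomorphism at the generic point of $\Sigma$. Otherwise the map to $\cY_{n+1}$ is a local isomorphism there.

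In the second case $\Omega_n$ has a simple pole and $\vt_n\vt_{n+1}$ a double pole along $\Sigma$. Moreover, for $j=n,n+1$, the product $\vt_j(0)\vt_j(\infty)$ has a simple zero once $\vt_j$ is scaled to be regular and non-zero along $\Sigma$.
\end{proposition}

\begin{proof}
Only the second case needs proof. Suppose that $\vt_n(0)$ vanishes on $\Sigma$. Write $\vt_n=z\eta-\alpha_n\ve$ with $\eta\in\Pi_{N-1}$, so that $\ell_n=\ve^{-1}+\kappa z$ with $\kappa=\beta_{n+1}/\eta(\infty)$. By Lemma \ref{charts}, $\ve$ is a local equation of $\Sigma$ and $\eta(0)\eta(\infty)\neq0$ at its generic point. Below, $\rO(\ve^j)$ means $\ve^j$ times a function regular there. From \eqref{poly},
\begin{gather*}
  X_n=\ve^{-1}z\eta+Y,\qquad Y=\kappa z\vt_n-\alpha_n-X_{n-1}=\rO(1),\\
  z\vt_{n+1}=\ve^{-2}z\eta+\ve^{-1}\bigl(2Y+\alpha_n+\tfrac12P\bigr)+\rO(1).
\end{gather*}
Since $z\eta$ has degree $N$ and $2X_n(\infty)+\frac12P(\infty)=\beta_{n+2}$, we obtain
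\[
  \vt_{n+1}(\infty)=\beta_{n+2}\,\ve^{-1}+\rO(1),\qquad \vt_{n+1}(0)=\eta(0)\,\ve^{-2}+\rO(\ve^{-1}).
\]
Hence $\ell_{n+1}=\ve z+\ve^2\varpi$, where $\varpi=\rO(1)$ is linear in $z$. The next step gives
\begin{align*}
  X_{n+1}&=Y+\alpha_n+\tfrac12P+\varpi\eta+\rO(\ve),\\
  z\vt_{n+2}&=z^2\eta-\alpha_n\ve z+(\ve z+\ve^2\varpi)\bigl(-\ve^{-1}z\eta+\alpha_n+\tfrac12P+\varpi\eta\bigr)-\tfrac12\ve zP+\rO(\ve^2)=\rO(\ve^2).
\end{align*}
So the point $(\ve^2\vt_{n+1},\Omega_{n+1},\ve^{-2}\vt_{n+2})$ of $\cY_{n+1}$ is a regular function of the initial point, and the orders of the poles and zeros are as stated.

The equations \eqref{poly} have two symmetries. One reverses the direction of $n$ and changes the sign of $P$. The other reverses the coefficients of every polynomial and changes the sign of $P$. Both preserve the only facts about the constants which we used: the increments of $X_n(0)$ and $X_n(\infty)$ are $-\frac12P(0)$ and $\frac12P(\infty)$, and the end coefficients of $X_n+X_{n\pm1}$ are non-zero. The second symmetry covers the case $\vt_n(\infty)=0$. On $\Sigma$ we have $\ve^2\vt_{n+1}=\eta$, whose constant term and coefficient of $z^{N-1}$ are non-zero. The product of the symmetries therefore shows that the inverse map is regular at the image point.
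\end{proof}

We regard $[\theta_n]$ as a point of $\PP^N$, and the $N$ free coefficients of $\Omega_n$ as a point of $\C^N\subset\PP^N$. A rational map $\PP^N\times\PP^N\to\PP^N$ has \emph{bidegree} $(p,q)$ if it is given by coprime forms of degrees $p$ and $q$ in the two factors. By Remark \ref{compare}, the two factors are the projective closures of the spaces of Witte's variables $f^j$ and $\omega^j$.

\begin{proposition}\label{degrees}
Let $P(0)P(\infty)\neq0$, the roots of $P$ having any multiplicities. As functions of $([\theta_\nu],\Omega_\nu)$, the iterates have the bidegrees
\begin{equation}\label{degformula}
\begin{aligned}
  \deg\,[\theta_{\nu+k}]&=\bigl(Nk^2+(k-1)^2,\ 2k^2\bigr),\\
  \deg\,\Omega_{\nu+k}&=\bigl((N+1)k(k+1)-2k,\ 2k^2+2k+1\bigr)
\end{aligned}
\end{equation}
for all $k\geq0$. For every $N\geq1$ and all $(P,V,\nu)$ satisfying {\rm(i)} and {\rm(ii)}, these numbers are upper bounds. In particular the algebraic entropy is zero.
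\end{proposition}

\begin{proof}
We count along singularity patterns, following Halburd \cite{Ha}; see \cite{Ta26} for a general formulation with divisors. In this proof a subscript $k$ stands for $\nu+k$. We compute the divisor on $\PP^N\times\PP^N$ of
\[
  \pi_k=\vt_k(0)\vt_k(\infty)\vt_{k+1}(0)\vt_{k+1}(\infty),
\]
which is invariant under scaling. The prime divisors not meeting $\cU$ are $H=\{\Omega=\infty\}$ and $H_t=\{\theta(t)=0\}$, where $t$ is a root of $P$.

First take a prime divisor which meets $\cU$. Let $\mu_k$ be the order of the pole of $\Omega_k$ along it. Let $o_k$ be the order of $\vt_k(0)\vt_k(\infty)$, with $\vt_k$ scaled to be regular and non-zero, and put $\mu_{-1}=o_0$. Repeated use of Proposition \ref{confine} shows that $o_k=\mu_{k-1}+\mu_k$ and that $\vt_k\vt_{k+1}$ has order $-2\mu_k$. So $\pi_k$ has order
\[
  o_k+o_{k+1}-4\mu_k=\mu_{k-1}-2\mu_k+\mu_{k+1}.
\]
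Let $M_k$ be the sum of all these prime divisors, with multiplicities $\mu_k$. Then $M_0=0$, and $M_{-1}$ has bidegree $(2,0)$.

Now take $H$ or $H_t$, with local equation $\ve$. Let $|\cdot|$ be the associated non-archimedean absolute value, extended to polynomials as the maximum over the coefficients. Call $\vt$ \emph{balanced} if $|\vt(0)|=|\vt(\infty)|=|\vt|$. Since $t\neq0,\infty$, the polynomial $\vt_0$ is balanced, and we scale it so that $|\vt_0|=1$.
\begin{itemize}
\item Along $H_t$, inverting $\vt_0$ modulo $(z-t)^{m_t}$ shows that the leading term of $\vt_1$ is a non-zero multiple of $\ve^{-m_t}P/(z-t)$.
\item Along $H$ we have $\Omega_0=\ve^{-1}z\xi+\rO(1)$. The leading term of $\vt_1$ is $\ve^{-2}$ times the quotient $z\xi^2/\vt_0$ modulo $P$. This quotient is a generic element of $\Pi_N$, because $z\xi^2$ is a unit modulo $P$.
\end{itemize}
In both cases $\vt_1$ is balanced and $|\vt_0||\vt_1|>\max(1,|X_0|)$. Then $|\ell_1|=1/|\vt_1|$, and \eqref{poly} gives $|X_1+X_0|\leq1$ and $|\vt_2-\vt_0|<|\vt_0|$. By induction every $\vt_k$ is balanced, and $|\vt_k||\vt_{k+1}|$ and $\max(1,|X_k|)$ do not depend on $k$.

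Consequently
\[
  \operatorname{div}\pi_k=M_{k-1}-2M_k+M_{k+1}-2\sum_tm_tH_t-4H .
\]
The second difference of $\deg M_k$ is therefore $(2N+2,4)$, whence
\[
  \deg M_k=\bigl((N+1)k(k+1)-2k,\ 2k(k+1)\bigr).
\]
The polar divisor of $\Omega_k$ is $M_k+H$, and the pull-back under $[\theta_k]$ of the quadric $\theta(0)\theta(\infty)=0$ is $M_{k-1}+M_k$. This gives \eqref{degformula}.

The parameters just treated include all those outside countably many hypersurfaces. Through any other $(P,V,\nu)$ draw a line not contained in these hypersurfaces. Over the function field of the line, the iterates are given by forms of the bidegrees \eqref{degformula}. Dividing by a power of the local parameter and specialising, we obtain non-zero forms of the same bidegrees which represent the iterates at $(P,V,\nu)$.
\end{proof}

\begin{remark}
For $P(0)P(\infty)\neq0$ the proof shows that $[\theta_{n+2}]=[\theta_n]$ on $H$ and on $H_t$, and that two steps map each of these divisors birationally onto itself. They are the cyclic singularity patterns.
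\end{remark}

\section{Meromorphic Solutions of Finite Order}

We write $T(R,g)$ for the Nevanlinna characteristic of a meromorphic function $g$.

\begin{proposition}\label{order}
Let $(\theta_n,\Omega_n)$, $n\in\nu+\Z_{\geq0}$, be any solution of the discrete Garnier equations. Its coefficients extend to meromorphic functions of $n\in\C$ which satisfy \eqref{ends}--\eqref{dG:b} identically. Each such coefficient $g$ has order at most two, and more precisely
\[
  T(R,g)=\rO(R^2\log R).
\]
In the regular case, where $P(0)P(\infty)\neq0$ and the roots of $P$ are simple, $T(R,g)=\rO(R^2)$.
\end{proposition}

The proof constructs a Schlesinger transformation of complex order $\lambda$. We cut the sphere along an arc from $0$ to $\infty$ and reglue the linear system by a matrix which is periodic in $\lambda$ up to sign. The new bundle has transition matrices of size $e^{\rO(|\lambda|)}$, and is trivialised with the help of a Fredholm determinant of order at most two. Such determinants are the classical route to the Painlev\'e property \cite{Mal,Mi}. What is needed here in addition is the choice of gluing and the estimate of growth.

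The equations can be solved backwards, so we may replace $\nu$ by $\nu+1$ and assume that $\alpha_\nu\beta_\nu\neq0$. The proof of Proposition \ref{general}(b) gives a triple in $\cZ_\nu$ to which Lemma \ref{step} applies indefinitely. Let $A$ be its matrix. We write
\[
  \sigma=\operatorname{diag}(1,-1),\qquad G[A]=GAG^{-1}+zPG'G^{-1}.
\]
Constants $C$ may depend on $A$ but not on $R$ or $\lambda$.

We recall the local theory of \eqref{system}; see \cite{Wa} and \cite[Chapter 1]{FIKN}. Let $p$ be $0$, $\infty$ or another root of $P$. In these three cases take the local co-ordinate $\zeta=z$, $1/z$ or $z-p$, and define $q$ by $zPq'=\frac12\nu P-V$, $\frac12\nu P+V$ or $V$.

The point $p$ is \emph{irregular}, of rank $m$, if $dq$ has a pole of order $m+1\geq2$. The leading coefficient of $A$ then has the distinct eigenvalues $\pm V(p)$, and there is a formal solution $\hat He^{q\sigma}$ with $\hat H\in SL_2(\C[[\zeta]])$. The leading term of $q$ is real on $2m$ rays from $p$. We call such a ray of the \emph{first kind} if this term is negative, and of the \emph{second kind} otherwise; the two kinds alternate. Each ray carries a unique line of recessive solutions. In the closed sector between two consecutive rays, the two recessive solutions are the columns of a fundamental matrix $He^{q\sigma}$ with $H\sim\hat H$. We regard $H$ as a piecewise holomorphic function on a punctured disc.

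A solution along an arc ending at an irregular point is \emph{of the first (second) kind} there if the arc ends along a ray of that kind and the solution is recessive. If $0$ is regular, a solution is of the first kind at $0$ when it is $\zeta^{\mu/2}$ times a holomorphic vector, with $\mu=\alpha_\nu/P(0)$. If $\infty$ is regular, a solution is of the second kind at $\infty$ when it has this form with $\mu=\beta_\nu/P(\infty)$. These solutions exist and are unique up to a factor, since $\mu\notin\Z_{\leq0}$. In all cases, the solutions of the first kind at $0$ and of the second kind at $\infty$ correspond to the two formal series $y$ of Section 2.

\begin{lemma}\label{arc}
There is a simple arc $\Gamma$ from $0$ to $\infty$ with the following property. Its marked points are $0$, $\infty$ and at most one further irregular point, and it meets no other root of $P$. On each subarc between consecutive marked points there are independent solutions $\psi_1,\psi_2$, with $\psi_1$ of the first kind at the initial point and $\psi_2$ of the second kind at the final point.
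\end{lemma}

\begin{proof}
Suppose that no arc with only two marked points will do, so that $\psi_1$ and $\psi_2$ are proportional along every such arc. Fix one arc and let $y$ be the ratio of the components of $\psi_1$. If $0$ is irregular, we alter the arc near $0$ only. This shows that the continuation of $y$ around $0$ belongs to the recessive solution on every ray of the first kind. Hence in all cases $y$ is meromorphic at $0$, with a pole. Similarly it has a zero at $\infty$. Pushing the arc across any other root of $P$ shows that $y$ is single-valued around that root. So $y$ is meromorphic on the sphere outside the roots $t\neq0,\infty$.

Suppose that $y$ is rational. Its successive transforms under Lemma \ref{step} are then rational, each with a pole at $0$ and a zero at $\infty$. For such a function $\deg\tilde y=\deg(zy)=\deg y-1$, and this cannot continue indefinitely.

Therefore $y$ has an essential singularity at some root $t$. At a regular singular point an invariant line of solutions is spanned by a power of $\zeta$ times a meromorphic vector, so $t$ is irregular. If $y$ belonged to the recessive solution on every ray of one kind, it would have a limit in $\PP^1$ at $t$. So there is a ray of each kind on which it does not. Let $\Gamma$ enter $t$ along this ray of the second kind and leave along this ray of the first kind. On each subarc, pair the solution corresponding to $y$ with the recessive solution at $t$.
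\end{proof}

Near each subarc define the holomorphic matrix $S(z)$ by $S\psi_1=\psi_1$ and $S\psi_2=-\psi_2$. Then $e^{i\pi\lambda S}=\cos\pi\lambda+iS\sin\pi\lambda$ maps solutions to solutions. We consider holomorphic functions $G$ off $\Gamma$, with values in $SL_2(\C)$, such that
\begin{equation}\label{jump}
  G_-=G_+e^{i\pi\lambda S}\ \text{ on }\Gamma,\qquad G\text{ grows at most like a power of $\zeta$ at the marked points}.
\end{equation}
Here $+$ and $-$ denote the left and right sides of $\Gamma$. The matrix $\hat A=G[A]$ is then traceless and has no jump.

We call $\hat A$ \emph{admissible at $p$} if $\hat A$ and $(\det\hat A+\Delta_{\nu+\lambda})/(zP)$ are holomorphic at $p$. At $p=\infty$ we require instead that they be $\rO(z^d)$ and $\rO(z^{N-1})$. Admissibility is preserved by gauge transformations holomorphic at $p$, and it is automatic at unmarked points.

\begin{lemma}\label{local}
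Let $p$ be a marked point and let $R$ be large. For $|\lambda|\leq R$ there is a solution $Q_p(z,\lambda)$ of \eqref{jump} in a disc $|\zeta|\leq\delta$, holomorphic in $\lambda$, such that $Q_p(z,0)=1$, the matrix $Q_p[A]$ is admissible at $p$, and
\[
  \|Q_p\|\leq e^{CR}\qquad\text{for}\quad\delta/100\leq|\zeta|\leq\delta .
\]
Here $\delta$ is independent of $R$ if $p$ is regular, and is a constant multiple of $R^{-1/m}$ if $p$ is irregular of rank $m$.
\end{lemma}

\begin{proof}
\emph{Regular points.} Let $p=0$; for $p=\infty$ one reverses $\Gamma$ and exchanges $\psi_1$ with $\psi_2$. Scale $\Psi=(\psi_1,\psi_2)$ to have determinant one, and continue it from the left side of $\Gamma$ into the slit disc. Then $\Psi_-=\Psi_+M_0$, where for some constant $\kappa$
\[
  M_\lambda=e^{i\pi\lambda\sigma}M_0=\begin{pmatrix}e^{i\pi(\mu+\lambda)}&\kappa e^{i\pi\lambda}\\0&e^{-i\pi(\mu+\lambda)}\end{pmatrix}.
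\]
We need a matrix $B_\lambda$ of determinant one with monodromy $M_\lambda$. If $\kappa=0$ take $B_\lambda=\zeta^{(\mu+\lambda)\sigma/2}$. Otherwise take the matrix with rows $u$ and $\zeta\,du/d\zeta$, where
\[
  u=\Bigl(k\,{\rm I}_{\mu+\lambda}(2R\sqrt\zeta),\ -2k^{-1}{\rm K}_{\mu+\lambda}(2R\sqrt\zeta)\Bigr),\qquad
  k=(2\pi i/\kappa)^{1/2}e^{-i\pi\lambda/2}.
\]
The determinant and the monodromy follow from the Wronskian of the modified Bessel functions and from ${\rm K}_s(xe^{i\pi})=e^{-i\pi s}{\rm K}_s(x)-i\pi{\rm I}_s(x)$ \cite[\S\S10.28, 10.34]{DLMF}.

At $\zeta=1$ we have $\|B_\lambda\|\leq e^{CR}$, by $|\mu+\lambda|\leq\frac32R$ and the representations
\[
  {\rm K}_s(x)=\int_0^\infty e^{-x\cosh v}\cosh sv\,dv,\qquad
  \pi{\rm I}_s(x)=\int_0^\pi e^{x\cos v}\cos sv\,dv-\sin\pi s\int_0^\infty e^{-x\cosh v-sv}\,dv .
\]
The equation $(\zeta\,d/d\zeta)^2u=[\frac14(\mu+\lambda)^2+R^2\zeta]u$ is a first order system for $(u,R^{-1}\zeta\,du/d\zeta)$ with coefficients $\rO(R)$. Gronwall's inequality extends the bound to any fixed slit annulus. The same equation shows that $zPB_\lambda'B_\lambda^{-1}$ is admissible at $p$.

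The matrix $\Psi B_0^{-1}$ is single-valued, and we claim that it is holomorphic at $p$. The first columns of $\Psi$ and $B_0$ are $\rO(|\zeta^{\mu/2}|)$. If $\mu$ is a positive integer, the second columns are $\rO(|\zeta^{-\mu/2}\log\zeta|)$. If $\mu\notin\Z$, the same is true after both matrices are multiplied on the right by the unipotent upper triangular matrix which diagonalises $M_0$. Each entry of $\Psi B_0^{-1}$ is a sum of products of an entry of a first column with an entry of a second column, so the singularity is removable. Thus $Q_p=\Psi B_0^{-1}B_\lambda\Psi^{-1}$ has all the required properties.

\emph{Irregular points.} Fix a branch of $\log z$ off $\Gamma$ and put $\Lambda=(z/\varrho)^{\lambda\sigma/2}$, where $\varrho=\delta$, $1/\delta$ or $1$ according as $p$ is $0$, $\infty$ or neither. Then $\Lambda_-=\Lambda_+e^{i\pi\lambda\sigma}$ on $\Gamma$. A product $\Phi\Lambda H^{-1}$ has the jump \eqref{jump}, and no other, precisely when $\Phi_-=\Phi_+J$ on the $2m$ rays, where
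\[
  J=\Lambda H_+^{-1}H_-\Lambda^{-1}\ \text{ off }\Gamma,\qquad
  J=\Lambda_+H_+^{-1}e^{i\pi\lambda S}H_-e^{-i\pi\lambda\sigma}\Lambda_+^{-1}\ \text{ on }\Gamma .
\]
On a ray of the first kind $H_+$ and $H_-$ have the same first column, and on $\Gamma$ this column is proportional to $\psi_1$. Hence $J$ is unipotent and upper triangular. Its off-diagonal entry is $(z/\varrho)^\lambda e^{2q}$ times a constant of size at most $e^{CR}$. On a ray of the second kind $J$ is lower triangular, with the factor $(z/\varrho)^{-\lambda}e^{-2q}$ instead.

Take $\delta^{-m}=C_1R$ with $C_1$ large. Then there is $c_0>0$ such that, for $|\zeta|\leq2\delta$,
\[
  \|J-1\|\leq\exp\Bigl(CR\bigl(1+\log\tfrac{2\delta}{|\zeta|}\bigr)-2c_0|\zeta|^{-m}\Bigr)\leq\exp\bigl(-c_0|\zeta|^{-m}\bigr).
\]
This holds on the rays, and also in narrow sectors about them into which $J$ continues analytically.

Consider this jump problem on the $2m$ segments $|\zeta|\leq2\delta$, with $\Phi=1$ at $\zeta=\infty$. The $L^2$ norm of the Cauchy operator of the contour does not depend on $\delta$. For large $R$ the problem is therefore solved by a Neumann series, as in \cite[Chapter 8]{FIKN}. The solution $\Phi_\lambda$ is holomorphic in $\lambda$ and has determinant one. It equals $1$ plus the Cauchy integral of a density which is $\rO(|\zeta|^j)$ in $L^2$ for every $j$, and the segments may be deformed within the narrow sectors. So $\Phi_\lambda$ is uniformly bounded for $|\zeta|\leq\delta$, and has one asymptotic power series at $\zeta=0$, valid in all directions.

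The matrix $\Phi_0H^{-1}$ is bounded and has no jumps, so it is holomorphic at $p$. Put $Q_p=H\Phi_0^{-1}\Phi_\lambda\Lambda H^{-1}$. The bound on $Q_p$ is clear. The diagonal matrix $(\Lambda H^{-1})[A]=(zPq'+\frac12\lambda P)\sigma$ is admissible by the definition of $\Delta_{\nu+\lambda}$. The single-valued matrix $Q_p[A]$ is obtained from it by a gauge transformation with an asymptotic power series, and so is admissible too.
\end{proof}

The local solutions are glued by a quantitative form of Birkhoff factorisation. For a spherical disc $D$ we write $\rho D$ for the concentric disc with $\rho$ times the radius.

\begin{lemma}\label{birkhoff}
Let $D_1,\dots,D_L$ be spherical discs with radii in $[\delta_0,\frac1{10}]$ such that the discs $\frac12D_i$ cover the sphere. Let $g_{ji}(z,\lambda)\in SL_2(\C)$ be holomorphic for $z\in2D_i\cap2D_j$ and $|\lambda|\leq R$, with
\[
  g_{kj}g_{ji}=g_{ki},\qquad g_{ji}(z,0)=1,\qquad \|g_{ji}\|\leq e^M,\qquad M\geq\log(L/\delta_0).
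\]
Then there is a holomorphic function $\tau(\lambda)$ with $\tau(0)=1$ and, where $\tau\neq0$, there are holomorphic matrices $G_i(z,\lambda)\in SL_2(\C)$ on $D_i$ with $G_i=G_jg_{ji}$ and $G_i(z,0)=1$. The products $\tau G_i$ are holomorphic for all $|\lambda|\leq R$, and
\[
  |\tau|,\ \|\tau G_i\|\leq\exp(CLM^2)
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Choose a partition of unity $\chi_j$ with supports in $\frac34D_j$ and gradients $\rO(L/\delta_0)$. Choose also a point $z_*\in D_1$, and a measurable function $j(z)$ with $z\in D_{j(z)}$. Let $\mathcal H$ be the Hilbert space of families $f=(f_j)$ of square integrable holomorphic row vectors on the $D_j$.

For $f\in\mathcal H$ put $v_i=\sum_j\chi_jf_jg_{ji}$ on $2D_i$. Let $\omega_i$ be the bounded $(0,1)$-form on the sphere which equals $\bar\partial v_i$ on $2D_i$, and equals $\bar\partial v_{j(z)}$ at any other point $z$. Let $u_i$ be its Cauchy transform, so that $\bar\partial u_i=\omega_i$, normalised by $u_i(z_*)=0$. Define
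\[
  (\cK f)_i=v_i-u_i-v_1(z_*).
\]
This function is holomorphic on $2D_i$ and is bounded there by $e^{CM}\|f\|$. The operator $\cK$ depends holomorphically on $\lambda$. At $\lambda=0$ the $v_i$ are restrictions of one function $v$, so that $u_i=v-v(z_*)$ and $\cK=0$.

Truncating the Taylor series of each $(\cK f)_i$ after $k$ terms shows that the singular values of $\cK$ satisfy $\varsigma_{2Lk+1}\leq e^{CM}2^{-k}$. Hence $\cK$ is of trace class and $\prod_j(1+\varsigma_j)\leq\exp(CLM^2)$. Both $\tau=\det(1-\cK)$ and $\tau(1-\cK)^{-1}$ are holomorphic in $\lambda$ and are bounded by this product \cite[Chapters IV and V]{GK}.

The cocycle defines a bundle of degree zero, which by the Birkhoff--Grothendieck theorem is $\mathcal O(k)\oplus\mathcal O(-k)$. For a section $f_i=f_jg_{ji}$ we have $v_i=f_i$ and $\omega_i=0$, so that
\[
  (1-\cK)f=f_1(z_*).
\]
If $\tau\neq0$, no non-zero section vanishes at $z_*$, and therefore $k=0$. Let the rows of $G_i$ be the sections with values $(1,0)$ and $(0,1)$ at $z_*$. The determinant of $G_i$ is holomorphic on the sphere and so equals one. The last equation gives the holomorphy of $\tau G_i$ and its bound in $\mathcal H$, and then the pointwise bound through $f=\cK f+f_1(z_*)$.
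\end{proof}

\begin{proof}[Proof of Proposition \ref{order}]
\emph{Construction.} Fix a large $R$, and cover the sphere as in Lemma \ref{birkhoff}. At each marked point take a disc whose double just fits inside the disc of Lemma \ref{local}, and put $Q_i=Q_p$ there. The other discs have radii equal to a small fixed multiple of their distance from the marked points. On one whose double misses $\Gamma$ put $Q_i=1$. On the rest put $Q_i=1$ to the left of $\Gamma$ and $Q_i=e^{i\pi\lambda S}$ to the right. We let $D_1$ be a fixed disc whose double misses $\Gamma$.

Each dyadic annulus about a marked point needs a bounded number of discs. So $L=\rO(\log R)$, and $L=\rO(1)$ in the regular case. Near an irregular marked point $S$ is bounded in a narrow sector about $\Gamma$, because $H^{-1}SH-\sigma$ is exponentially small there. The matrices $g_{ji}=Q_jQ_i^{-1}$ have no jumps, and they satisfy the hypotheses of Lemma \ref{birkhoff} with $M=CR$.

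Where $\tau\neq0$ we obtain a global solution $G=G_iQ_i$ of \eqref{jump}, and $\hat A=G[A]$ is admissible everywhere. Thus $\hat A$ is a traceless polynomial matrix of degree at most $d$, with $-\det\hat A\equiv\Delta_{\nu+\lambda}$, and $\hat A=A$ at $\lambda=0$. The vectors
\[
  \bigl(\hat A(0)+\tfrac12\alpha_{\nu+\lambda}\bigr)\binom10,\qquad
  \bigl(\hat A(\infty)-\tfrac12\beta_{\nu+\lambda}\bigr)\binom01
\]
are eigenvectors of $\hat A(0)$ and $\hat A(\infty)$, with eigenvalues $\frac12\alpha_{\nu+\lambda}$ and $-\frac12\beta_{\nu+\lambda}$. They are independent at $\lambda=0$. In this basis $\hat A$ is the matrix of a triple in $\cZ_{\nu+\lambda}$. We define $(\theta_{\nu+\lambda},\Omega_{\nu+\lambda})$ from this triple by \eqref{rr} and \eqref{spectral}. These polynomials are meromorphic for $|\lambda|\leq R$, and are regular at $\lambda=0$ with the given values.

\emph{Growth.} By Cauchy's estimate and interpolation in $D_1$, the coefficients of $\tau^2\hat A$ are holomorphic in $\lambda$ and bounded by $\exp(CLR^2)$. Each coefficient $g$ of $\theta_{\nu+\lambda}$ or $\Omega_{\nu+\lambda}$ is a fixed rational function of $\lambda$ and of the coefficients of $\hat A$, with a denominator which is non-zero at $\lambda=0$. So $g=g_1/g_2$, where $g_1,g_2$ are holomorphic and bounded by $\exp(CLR^2)$ for $|\lambda|\leq R$, and $g_2(0)\neq0$ is independent of $R$. Jensen's formula gives
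\[
  T(R,g)\leq T(R,g_1)+T(R,g_2)-\log|g_2(0)|=\rO(LR^2).
\]

\emph{Independence of $R$.} Exclude the countably many $\lambda$ for which $\mu+\lambda\in\Z$ at a regular marked point. Suppose that $G$ and $\tilde G$ solve \eqref{jump}, and that both $G[A]$ and $\tilde G[A]$ are matrices of triples in $\cZ_{\nu+\lambda}$. Then $W=\tilde GG^{-1}$ is rational, with poles at most at the marked points.

At a marked point the two systems have formal solutions $\hat H_1e^{q\sigma}$ and $\hat H_2e^{q\sigma}$, where $q$ is now formed with $\nu+\lambda$. So the formal Laurent series $\hat H_2^{-1}W\hat H_1$ has constant diagonal entries, and its off-diagonal entries satisfy $du=\pm2u\,dq$. These equations have no non-zero Laurent series solution, because $dq$ has a multiple pole or $2\,dq$ has a non-integer residue. Hence $W$ has no poles and is constant. It preserves the two eigenvectors used above, so it is diagonal. A constant diagonal gauge transformation does not change \eqref{spectral}. The functions constructed for different $R$ therefore agree, and are meromorphic in $\C$.

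\emph{The difference equations.} Let $G$ solve \eqref{jump}, with $G[A]$ the matrix of a triple in $\cZ_{\nu+\lambda}$. The quantities $r$ and $h$ are non-zero at $\lambda=0$, and hence for generic $\lambda$. The step of Lemma \ref{step} is then the gauge transformation by
\[
  \mathcal L=(hz)^{-1/2}\begin{pmatrix}z&r\\ \bar rz&1\end{pmatrix},
\]
which has determinant one and changes sign across $\Gamma$. Since $e^{i\pi S}=-1$, the product $\mathcal LG$ solves \eqref{jump} with $\lambda+1$ in place of $\lambda$. By the uniqueness just proved, the triple at $\lambda+1$ is the image of the triple at $\lambda$, up to a diagonal gauge transformation. Lemma \ref{step} now gives \eqref{dG:a} and \eqref{dG:b} for generic $n=\nu+\lambda$, and hence identically.

Finally, each step is holomorphic in $n$ and in the data near the given solution. So our functions are regular at $n=\nu+1,\nu+2,\dots$ and take the given values there.
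\end{proof}

\begin{remark}
By Proposition \ref{general}, this applies to every semi-classical weight along which the recurrences are defined and for which (i) and (ii) hold. By \eqref{sgamma}, the ratio $I_{n+1}I_{n-1}/I_n^2$ of its Toeplitz determinants is then part of a solution which is meromorphic of order at most two in the size $n$ of the matrix.
\end{remark}

\begin{remark}
Two refinements are not proved here. When $0$ or $\infty$ is irregular, Proposition \ref{degrees} gives only an upper bound for the degrees. The exponent $2$ in Proposition \ref{order} is that of the elliptic functions which solve the autonomous difference Painlev\'e equations, and we expect it to be the least possible for generic initial values. We have not proved a lower bound for the order, nor decided whether the factor $\log R$ is needed.
\end{remark}

\end{document}
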